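# A direct proof of Noetherianity up to highly homogeneous group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Peng and Yuan proved that a polynomial ring over a Noetherian ring is Noetherian up to any highly homogeneous group action on its variables. For highly transitive and for order-preserving actions they proved the same for finitely generated discrete modules. We give a short proof of a statement containing these results. It uses no sheaves, no classification of highly homogeneous groups, no Gröbner bases and no appeal to Higman's lemma. It consists of one minimal-counterexample argument, which cancels a leading coefficient as in Hilbert's basis theorem, and one application of Ramsey's theorem.

## 1. Introduction

### Statements

Let $k$ be a commutative Noetherian ring, let $c\ge 1$, and let a group $G$ act on a set $S$, not necessarily faithfully. Write $[n]=\{1,\dots,n\}$ and $\mathbb N=\{0,1,\dots\}$. Put
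$$A=k[x_{r,s}: r\in[c],\ s\in S],\qquad g\,x_{r,s}=x_{r,gs}.$$
For $c=1$ this is the ring $k[S]$.

The action is *highly homogeneous* if $G$ is transitive on the $n$-element subsets of $S$ for every $n$. It is *highly transitive* if, for every $n$, the group $G$ is transitive on the set $S^{(n)}$ of $n$-tuples with distinct entries.

A module over the skew group ring $AG$ is an $A$-module $V$ with an additive $G$-action such that $g(av)=(ga)(gv)$. A finite set $T\subseteq S$ *supports* $v\in V$ if its pointwise stabilizer $G_T$ fixes $v$. The module is *discrete* if every element has a support.

**Theorem A.** *If the action of $G$ on $S$ is highly homogeneous, then every finitely generated discrete $AG$-module is Noetherian. In particular, the $G$-stable ideals of $A$ satisfy the ascending chain condition.*

**Theorem B.** *Suppose that either*

1. *the action is highly transitive, and $H=\operatorname{Sym}(S)$; or*
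2. *the action is highly homogeneous and preserves a linear order $\le$, and $H=\operatorname{Aut}(S,\le)$.*

*Then restriction along $G\to H$ is an isomorphism from the category of discrete $AH$-modules to the category of discrete $AG$-modules.*

Together these contain Theorems 1.1 and 1.3 and Corollary 1.5 of Li, Peng and Yuan [LPY]. Theorem A is slightly stronger than what is stated there, since for general highly homogeneous actions [LPY] treats only ideals. Their separate theorem on the axiom of choice is proved in the appendix.

### Previous proofs

For $G=\operatorname{Sym}(S)$, the statement about ideals is due to Cohen [Co1, Co2]. It was rediscovered by Aschenbrenner–Hillar [AH] and Hillar–Sullivant [HS]. Laudone and Snowden [LS] treated $\operatorname{Aut}(\mathbb Q,\le)$, and Ghosh and Lasota [GL] proved a general result for ordered structures over Noetherian rings. Nagel and Römer [NR] proved Noetherianity of finitely generated FI- and OI-modules over the corresponding polynomial algebras.

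The shortest proofs I know of these results [Dr, GL, KLR, LS] have two stages. The first is Higman's lemma [Hi] on words, usually proved by a minimal bad sequence argument. The second chooses monomial orders compatible with increasing substitutions, encodes monomials as words, and passes from monomials to polynomials by a Gröbner argument.

The proof in [LPY] quotes [NR] and transfers it to discrete modules through sheaves on an atomic site. It reaches general highly homogeneous groups through Cameron's classification [Ca], the Löwenheim–Skolem theorem and a case analysis. The authors also report that Snowden privately gave them a simpler argument for their Corollary 1.5. I have not seen that communication and cannot compare with it.

### What is new

The contribution is the proof. Its main point is that the minimal bad sequence argument can be run **on the polynomials themselves**. The step "delete the last letter of a word" becomes "take the leading coefficient in the last variable". A single argument, about as long as the usual proof of Higman's lemma, then does the work of both stages above. The other steps are shortened as follows.

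| Step | Previously | Here |
|---|---|---|
| Finiteness | Higman's lemma, then Gröbner theory | One cancellation argument (§2) |
| General groups | Cameron's classification and case analysis | Ramsey's theorem, with no cases (§3) |
| Modules | Gröbner bases for OI-modules, and sheaves | Adding rows of variables (§4) |
| Change of group | Orbit categories and Artin's theorem | An explicit formula (§5) |

The ingredients are classical. Minimal bad sequences are due to Nash-Williams [NW]. They are applied to monomials in [AH], and a constructive form is applied to the ordinary basis theorem in [CP]. The cancellation step follows Sarges's proof of Hilbert's basis theorem [Sa]. Lemma 2 is the standard extraction of indiscernibles, as in Fraïssé's theory of chainable relations (see [Po]). Passing between stable ideals and rings in finitely many variables is as in [LS]. The extension and contraction in §4 is a standard device (compare [Dr, Chapter 3]), and §5 is extension by continuity.

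The only theorem quoted in the proofs of Theorems A and B is Ramsey's [Ra]: *if the $n$-element subsets of an infinite set are coloured with finitely many colours, then some infinite subset has all its $n$-element subsets of one colour.* A remark in §3 shows how to avoid it.

## 2. There is no infinite bad sequence

For $n\ge0$ let $R_n=k[x_1,\dots,x_n]$, where $x_l$ denotes the column of $c$ variables $(x_{1,l},\dots,x_{c,l})$. Thus $R_0=k$. On a first reading one may take $c=1$, which suffices for ideals of $k[S]$.

An element of $R_n$ has *width* $n$. The width is part of the data, so we treat the rings $R_n$ as disjoint. A strictly increasing map $\alpha:[m]\to[n]$ sends $f\in R_m$ to
$$\alpha f=f(x_{\alpha(1)},\dots,x_{\alpha(m)})\in R_n .$$

For a set $F$ of polynomials of any widths, let $\langle F\rangle$ consist of all finite sums
$$\sum_t p_t\cdot\alpha_t f_t\ \in R_n\qquad(n\ge 0),$$
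where $p_t\in R_n$, $f_t\in F$, and the $\alpha_t$ are strictly increasing maps into $[n]$. Increasing maps compose, so $\langle\langle F\rangle\rangle=\langle F\rangle$.

Call a sequence $f_1,f_2,\dots$ *bad* if $f_j\notin\langle f_1,\dots,f_{j-1}\rangle$ for every $j$. Equivalently, the chain $\langle\varnothing\rangle\subseteq\langle f_1\rangle\subseteq\langle f_1,f_2\rangle\subseteq\cdots$ is strictly increasing. The terms of a bad sequence are nonzero.

The next statement is known (see [NR, §6]). The direct proof is the point of this paper.

**Proposition 1.** *There is no infinite bad sequence.*

*Proof.* For $d\in\mathbb N^c$ write $x_n^d=\prod_r x_{r,n}^{d(r)}$. Order $\mathbb N^c$ lexicographically. This is a well-order compatible with addition. A nonzero $f$ of width $n\ge1$ can be written uniquely as
$$f=a\,x_n^d+(\text{terms with smaller exponent of }x_n),\qquad 0\ne a\in R_{n-1}.$$
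Call $a$ the *leading coefficient* of $f$, and $(n,d)$ its *size*. Elements of width $0$ have size $(0,0)$. Sizes are well-ordered by comparing first $n$ and then $d$.

Suppose that an infinite bad sequence exists. Choose $f_1,f_2,\dots$ in turn, taking $f_j$ of least size such that $f_1,\dots,f_j$ begins an infinite bad sequence. The resulting sequence is bad.

Its terms of width $0$ generate a strictly increasing chain of ideals of $k$, so there are only finitely many of them. For each other term $f_j$, let $a_j$ be its leading coefficient and $(n_j,d_j)$ its size. Every infinite sequence in $\mathbb N$ has an infinite nondecreasing subsequence. Applying this to each of the $c$ coordinates of $d_j$, we obtain an infinite set $J=\{j_1<j_2<\cdots\}$ of indices of terms of positive width such that
$$d_j-d_i\in\mathbb N^c\qquad\text{for all } i<j \text{ in } J.$$

Since $a_{j_1}$ has smaller width than $f_{j_1}$, minimality shows that
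$$f_1,\dots,f_{j_1-1},\ a_{j_1},\ a_{j_2},\ \dots$$
is not bad. The failure cannot occur at one of the $f_i$, so it occurs at some $a_j$ with $j\in J$. Put $(n,d)=(n_j,d_j)$. Then in $R_{n-1}$ we have
$$a_j=b+\sum_t p_t\cdot\alpha_t a_{i_t},\tag{1}$$
where $b\in\langle f_1,\dots,f_{j_1-1}\rangle$, each $i_t\in J$ is less than $j$, and each $\alpha_t:[n_{i_t}-1]\to[n-1]$ is strictly increasing.

Extend $\alpha_t$ to a strictly increasing map $\beta_t:[n_{i_t}]\to[n]$ by $n_{i_t}\mapsto n$. Then
$$\beta_tf_{i_t}=(\alpha_ta_{i_t})\,x_n^{d_{i_t}}+(\text{terms with smaller exponent of }x_n).$$
Regard $b$ and the $p_t$ as elements of $R_n$ through the inclusion $[n-1]\subset[n]$, and set
$$h=b\,x_n^d+\sum_t p_t\,x_n^{\,d-d_{i_t}}\cdot\beta_tf_{i_t}\ \in\ \langle f_1,\dots,f_{j-1}\rangle .$$
Replacing $f_j$ by $f_j-h$ changes none of the sets $\langle f_1,\dots,f_i\rangle$, so the sequence stays bad. In particular $f_j-h\neq0$. But by (1), both $h$ and $f_j$ equal $a_jx_n^d$ plus terms with smaller exponent of $x_n$. Hence $f_j-h$ has smaller size than $f_j$, contrary to the choice of $f_j$. ∎

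For sequences of constant width, Proposition 1 is Hilbert's basis theorem. For sequences of monomials over a field, it is Higman's lemma for the alphabet $\mathbb N^c$. Neither result was used in its proof.

## 3. Proof of Theorem A for ideals

If $S$ is finite, the constant-width case of Proposition 1 shows that $A$ is a Noetherian ring. So let $S$ be infinite and the action highly homogeneous.

**Lemma 2.** *There are $G$-orbits $O_n\subseteq S^{(n)}$, for $n\geq0$, such that $s\circ\alpha\in O_m$ whenever $s\in O_n$ and $\alpha:[m]\to[n]$ is strictly increasing.*

Here $s\circ\alpha=(s_{\alpha(1)},\dots,s_{\alpha(m)})$.

*Proof.* By high homogeneity, $G$ has at most $n!$ orbits on $S^{(n)}$. Fix a countably infinite set $X_0\subseteq S$ and any linear order on it. Colour each finite subset of $X_0$ by the orbit of its increasing enumeration. Ramsey's theorem gives infinite sets $X_0\supseteq X_1\supseteq X_2\supseteq\cdots$ such that all increasing $n$-tuples from $X_n$ lie in one orbit $O_n$.

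If $s$ is such a tuple, then $s\circ\alpha$ is an increasing $m$-tuple from $X_n\subseteq X_m$, so it lies in $O_m$. Every element of $O_n$ has the form $gs$, and $(gs)\circ\alpha=g(s\circ\alpha)\in O_m$. ∎

For $f\in R_n$ and $s\in S^{(n)}$, let $f(s)\in A$ be obtained by substituting $x_{r,s_l}$ for $x_{r,l}$. Then
$$(\alpha f)(s)=f(s\circ\alpha),\qquad f(gs)=g\cdot f(s),$$
whenever the widths match. By high homogeneity, every $n$-element subset of $S$ is enumerated by a tuple in $O_n$. So every element of $A$ has the form $f(s)$ with $f\in R_n$ and $s\in O_n$, for some $n$.

Suppose that $I_0\subsetneq I_1\subsetneq\cdots$ are $G$-stable ideals of $A$. For each $j\ge1$ choose $f_j\in R_{n_j}$ and $s^j\in O_{n_j}$ with $f_j(s^j)\in I_j\setminus I_{j-1}$. By Proposition 1, for some $j$ we can write $f_j=\sum_tp_t\cdot\alpha_tf_{i_t}$ with all $i_t<j$. Therefore
$$f_j(s^j)=\sum_t p_t(s^j)\,f_{i_t}(s^j\circ\alpha_t).$$
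By Lemma 2, the tuples $s^j\circ\alpha_t$ and $s^{i_t}$ lie in the same orbit. So $f_{i_t}(s^j\circ\alpha_t)$ is a $G$-translate of $f_{i_t}(s^{i_t})$, and it lies in $I_{j-1}$. Hence $f_j(s^j)\in I_{j-1}$, a contradiction. This proves the ascending chain condition on $G$-stable ideals, for every $c$. ∎

*Remark.* Lemma 2 can also be proved without Ramsey's theorem. Fix a nonprincipal ultrafilter on $S$. Call $X\subseteq S^n$ *large* if for almost all $s_1$, for almost all $s_2$, …, for almost all $s_n$, we have $(s_1,\dots,s_n)\in X$. The large sets form an ultrafilter containing $S^{(n)}$, so exactly one of the finitely many orbits in $S^{(n)}$ is large. Call it $O_n$. The set $\{s:s\circ\alpha\in O_m\}$ is large, because the quantifiers over the unused coordinates are vacuous. It therefore meets $O_n$, and being $G$-stable it contains $O_n$.

## 4. Proof of Theorem A for modules

A finite sum of Noetherian submodules is Noetherian, so we may assume that $V$ is generated by one element $v$. Let $t=(t_1,\dots,t_e)$ enumerate a support of $v$. Adjoin $e$ more rows of variables:
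$$B=A[y_{r,s}:r\in[e],\ s\in S],\qquad g\,y_{r,s}=y_{r,gs}.$$
Grade $B$ by total degree in the $y$-variables, so that $B_0=A$. For $u\in S^{(e)}$ put $y_u=y_{1,u_1}\cdots y_{e,u_e}$. These monomials are distinct, and
$$P=\bigoplus_{u\in Gt}A\,y_u\ \subseteq\ B_e$$
is an $AG$-submodule. The stabilizer of $t$ fixes $v$, so $y_{gt}\mapsto gv$ defines a surjective $AG$-linear map $P\to V$. It suffices to show that $P$ is Noetherian.

If $N\subseteq P$ is an $AG$-submodule, then $BN$ is a $G$-stable ideal of $B$, and $BN\cap B_e=B_0N=N$. A strictly increasing chain of submodules of $P$ would therefore give a strictly increasing chain of $G$-stable ideals of $B$. By §3, applied with $c+e$ rows, no such infinite chain exists. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

In both cases, for every $h\in H$ and every finite $T\subseteq S$, some $g\in G$ agrees with $h$ on $T$. In case 1 this is the definition. In case 2, choose $g$ with $gT=hT$ and note that there is only one increasing bijection $T\to hT$.

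Let $V$ be a discrete $AG$-module. For $h\in H$ and $v\in V$ define
$$hv=gv,\qquad\text{where } g\in G \text{ agrees with } h \text{ on a support } T \text{ of } v.\tag{2}$$
For fixed $T$, two choices of $g$ differ by an element of $G_T$. Two choices of $T$ can both be compared with their union. So (2) is well defined.

Taking $T$ large, we see that on any finitely many elements of $V$ and $A$, the element $h$ acts as a single $g\in G$. Hence $h$ is additive and $h(av)=(ha)(hv)$.

With $g,T$ as in (2), the set $gT=hT$ supports $gv$. If $g'\in G$ agrees with $h'\in H$ on this set, then $g'g$ agrees with $h'h$ on $T$. Thus $h'(hv)=g'gv=(h'h)v$. Taking $g=1$ in (2) shows that $H_T$ fixes $v$. So $V$ is a discrete $AH$-module, and its restriction to $G$ is the original module.

Conversely, a discrete $AH$-module restricts to a discrete $AG$-module. Its $H$-action is given by (2), as one sees by choosing $T$ such that $H_T$ fixes $v$. So restriction is bijective on objects. Finally, an $AG$-linear map $\varphi$ commutes with the action (2), because a support of $v$ also supports $\varphi(v)$. ∎

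## Appendix. The axiom of choice

A linear order is *globally homogeneous* if every interval $(a,b)$ with $a<b$ is isomorphic to the whole order. The following result is independent of §§2–5 and is included for completeness. The use of ordered fields and the converse argument are from [LPY]. We only replace their appeal to Löwenheim–Skolem by an explicit field.

**Theorem** [LPY, Theorem 1.6]. *Over ZF, the axiom of choice holds if and only if every infinite set admits a globally homogeneous linear order.*

*Proof.* Assume choice and let $S$ be infinite. The field $K=\mathbb Q(x_s:s\in S)$ has cardinality $|S|$. Order $S$ linearly and order monomials lexicographically. Declare a nonzero fraction positive if its numerator and denominator have leading coefficients of the same sign. This makes $K$ an ordered field. The map $z\mapsto z/(1+|z|)$ is an order isomorphism $K\to(-1,1)$, and an increasing affine map carries $(-1,1)$ onto any $(a,b)$. Transport this order to $S$.

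Conversely, let $X$ be infinite. Hartogs's theorem [Ha], which holds in ZF, gives an ordinal $\kappa$ that does not inject into the power set of $X$. Take a globally homogeneous order $<$ on $Y=X\sqcup\kappa$. The map $\xi\mapsto\{x\in X:x<\xi\}$ is not injective on $\kappa$, so two elements $\xi<\eta$ of $\kappa$ have the same image. The interval $(\xi,\eta)$ is then contained in $\kappa$, so it can be well-ordered. It is in bijection with $Y$, so $X$ can be well-ordered. ∎
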